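\documentclass{amsart}
\usepackage{amssymb,tikz-cd,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\RMod}{\mathsf{RMod}_{\cP}}
\newcommand{\fSpaces}{\mathsf{fSpaces}}
\newcommand{\For}{\mathsf{For}}
\newcommand{\Env}{\mathsf{Env}(\cP)}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\ctv}{\mathsf{ctv}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Operadic right modules via slices of forest spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

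\begin{abstract}
We give a short proof of Barata's Quillen equivalence between the right modules over a closed simplicial operad $\cP$ and the projective contravariant model structure on forest spaces over $N\cP$. The main step is a Yoneda lemma, which follows from a slice construction and the two-out-of-six property. The original hypothesis that $\cP$ be $\Sigma$-free is not needed.

As an application, the operadic and forest towers agree for every closed simplicial operad.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the comparison between right modules over a simplicial operad $\cP$ and right fibrations over its dendroidal nerve $N\cP$. We will derive it from one elementary fact about closed forests and the general theory of simplicial model categories. Our notation is collected at the end of the Introduction.

Much of the interest in right modules comes from manifold calculus. The spaces of embeddings of disjoint disks in a manifold form a right module over the framed little disks operad, and the stages of the Goodwillie--Weiss tower are derived mapping spaces between truncations of such modules \cite{BW}. To study these mapping spaces, Barata \cite{Bar} associates to a module $M$ a simplicial presheaf $N_\cP M$ over $N\cP$ on the category of forests of Heuts--Hinich--Moerdijk \cite{HHM}. The construction requires $\cP$ to be \emph{closed}, meaning that each of its spaces of nullary operations is a point.

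\medskip
\noindent\textbf{The comparison theorem}

The contravariant model structures on $\fSpaces_{/N\cP}$ are obtained by inverting the inclusions $\rho(F)\to F$ of the roots of a forest. We prove the following.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{For every closed simplicial operad $\cP$, the adjunction
\[ \tau_\cP : \left(\fSpaces_{/N\cP}\right)_{\mathsf P,\ctv} \rightleftarrows \RMod : N_\cP \]
is a Quillen equivalence between the projective contravariant and the projective model structures.}
\medskip

For $\Sigma$-free $\cP$ this is the main theorem of \cite{Bar}, proved in Section 4.5 there, and that is the only earlier proof we know. It first builds a contravariant model structure on forest \emph{sets}, which takes a study of root anodyne maps and of the shuffles in a Boardman--Vogt tensor product. It then filters the nerve of a free module over a discrete operad by root horn attachments, which is where $\Sigma$-freeness is invoked. Finally, it passes to simplicial operads through totalizations of simplicial diagrams of model categories and a description of the projectively cofibrant forest spaces.

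Our proof uses none of this. It stays within forest spaces, contains no induction, and has two steps.

The first is a Yoneda lemma: the nerve $Z$ of a free module is contravariantly equivalent to the forest of edges carrying its generator. Let $A$ be the closure of that forest, and factor $A\to Z$ as a trivial cofibration $A\to X$ followed by a fibration. We construct a slice $X_{/x}$ and a sequence
\[ A\longrightarrow X_{/x}\longrightarrow X\longrightarrow Z. \]
The composite of the first two maps is the chosen trivial cofibration, and the composite of the last two is a levelwise trivial fibration. Hence all three maps are weak equivalences.

The second step uses that $N_\cP$ is also a \emph{left} Quillen functor, into the injective contravariant model structure. The Yoneda lemma says exactly that the counit of this second adjunction is an equivalence on forests of edges, and the theorem follows.

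Let us indicate where the ingredients come from. Yoneda lemmas for simplicial spaces appear in \cite{KV,BdB,Ras}. Boavida de Brito \cite{BdB} uses one to compare presheaves with right fibrations, and Boavida de Brito--Moerdijk \cite{BM} use one to compare operadic algebras with dendroidal left fibrations. Ours is the simplicial counterpart of the result on free modules in \cite[Sec.~3.5]{Bar}, whose proof also grafts corollas below the roots of a forest. The cone that defines our slices is a forest version of the d\'ecalage of Ara--Cisinski--Moerdijk \cite[Sec.~4]{ACM}, who observed that adding a root becomes functorial once trees are closed. The second adjunction is modelled on the pair $(h_!,h^*)$ of Heuts--Moerdijk \cite{HM}. Pratali's root functor \cite{Pra}, which presents an $\infty$-operad as a localization of a discrete one, is related but is not used here. Our contribution is the two-out-of-six argument, and the observation that together with these ideas it gives the whole theorem.

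\medskip
\noindent\textbf{The operadic and forest towers}

The proof applies unchanged when the number of components of the forests is bounded. This gives the comparison of towers of \cite[Sec.~5.2]{Bar}, again without $\Sigma$-freeness.

\medskip
\noindent\textbf{Corollary \ref{towers}.} \textit{For right modules $M,L$ over a closed simplicial operad $\cP$, the functor $N_\cP$ induces a stagewise weak equivalence from the operadic tower to the forest tower, and both towers converge.}

\subsection*{Notation}
\begin{itemize}
\item Operads are symmetric and coloured, and $\cP$ is always a closed simplicial operad. Its $n$-simplices form an operad $\cP_n$ in sets.
\item $E(F)$ and $R(F)$ are the sets of edges and of roots of a forest $F$.
\item For a finite set $I$, the forest $I\cdot\eta$ has edge set $I$ and no vertices. We put $\rho(F)=R(F)\cdot\eta$.
\item Forests are identified with the presheaves they represent, so a vertex of the simplicial set $X(F)$ is a map $F\to X$.
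\item $\Hom$ denotes a simplicial set of maps, and $\Map$ a derived mapping space.
\item We allow the empty forest and modules with an arity zero term. Theorem \ref{restricted} also covers the convention that omits them.
\end{itemize}

\section{Right modules and forest spaces}

This section sets up the objects in the statement of the theorem. The definitions are those of \cite{HHM,Bar}. We give the nerve of a module by a single formula, and we list the facts about model categories that will be used.

\subsection{The category $\For$ and closed forests}

A \emph{forest} $F$ is a finite collection of trees in the sense of \cite{MW}. Its vertices freely generate an operad $\Omega(F)$ with set of colours $E(F)$. This operad has one operation $(e_1,\dots,e_n)\to e$ if $e_1,\dots,e_n$ are the leaves, listed without repetition, of a subtree with root $e$, and none otherwise.

Write $e\leq e'$, and say that $e'$ lies \emph{above} $e$, if $e$ is on the path from $e'$ to the root of its component. Incomparable edges are called \emph{independent}. A morphism $F\to G$ in the category $\For$ is an operad map $\Omega(F)\to\Omega(G)$ that takes edges of different components to independent edges. It is determined by its effect on edges. Simplicial presheaves on $\For$ are called \emph{forest spaces}, and form the category $\fSpaces$.

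A forest is \emph{closed} if it has no leaves, that is, if every edge is the output of a vertex. The \emph{closure} $\overline F$ is obtained by putting a stump (a vertex without inputs) on each leaf of $F$. It has the same poset of edges as $F$.

\begin{lemma}\label{closed}
Every morphism of forests preserves the order and the independence of edges. Conversely, if $G$ is closed, every function $E(F)\to E(G)$ preserving both is a morphism $F\to G$.
\end{lemma}

\begin{proof}
If $\Omega(G)$ has an operation $(e_1,\dots,e_n)\to e$, then the $e_i$ are pairwise independent and lie above $e$. Applying this to the images of the vertices of $F$, we see that a morphism $F\to G$ preserves the order and takes distinct inputs of a vertex to independent edges. Two independent edges of one component lie above distinct inputs of some vertex, and edges above independent edges are independent. This gives the first assertion.

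If $G$ is closed, any pairwise independent edges $e_1,\dots,e_n$ above $e$ are the leaves of a subtree with root $e$: take the part of $G$ above $e$ and remove everything strictly above the $e_i$. The second assertion follows, since $\Omega(F)$ is free on the vertices of $F$.
\end{proof}

In particular, each morphism $F\to G$ extends uniquely to a morphism $\overline F\to\overline G$.

\subsection{The nerve of a right module}

The \emph{envelope} $\Env$ is the simplicial category whose objects are the finite families of colours $c=(c_i)_{i\in I}$, with
\[ \Env\big((d_j)_{j\in J},(c_i)_{i\in I}\big)=\coprod_{f\colon J\to I}\ \prod_{i\in I}\cP\big((d_j)_{j\in f^{-1}(i)};c_i\big) \]
and composition induced by that of $\cP$. A \emph{right $\cP$-module} is an enriched presheaf $M$ on $\Env$. We write $m\cdot g$ for the action of a morphism $g$, and $\cY_c=\Env(-,c)$ for the free module on $c$. The category $\RMod$ always carries the projective model structure, whose weak equivalences and fibrations are levelwise.

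An $n$-simplex of $N\cP(F)$ is an operad map $a\colon\Omega(F)\to\cP_n$, that is, a labelling of the edges by colours and of the vertices by matching operations. Let $\rho(a)\in\Env$ be the family of colours of the roots. Note that $N\cP(I\cdot\eta)$ is the \emph{discrete} set of $I$-indexed families of colours. Since $\cP$ is closed, a stump can be labelled in exactly one way, so $a$ extends uniquely to a labelling $\bar a$ of $\overline F$.

Let $\varphi\colon F\to G$ be a morphism, and let $R(\varphi)\colon R(F)\to R(G)$ send $r$ to the root below $\varphi(r)$. Each $a\in N\cP(G)_n$ determines an $n$-simplex
\[ a_\varphi\colon\rho(\varphi^*a)\longrightarrow\rho(a) \]
of a morphism space of $\Env$. Its underlying function is $R(\varphi)$. Its operation at $t\in R(G)$ is the value of $\bar a$ on the operation of $\Omega(\overline G)$ with output $t$ and inputs $\varphi(r)$, for $r\in R(\varphi)^{-1}(t)$. As operations of $\Omega(\overline G)$ are determined by their inputs and output, we have $a_{\id}=\id$ and $a_{\varphi\psi}=a_\varphi\circ(\varphi^*a)_\psi$.

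\begin{definition}
The \emph{nerve} of a module $M$ is the forest space over $N\cP$ given by
\begin{equation}\label{nerve}
N_\cP M(F)=\coprod_{c\in N\cP(\rho(F))}N\cP(F)_c\times M(c),
\qquad \varphi^*(a,m)=(\varphi^*a,\ m\cdot a_\varphi),
\end{equation}
where $N\cP(F)_c$ is the space of labellings $a$ with $\rho(a)=c$.
\end{definition}

Thus root-preserving maps leave $m$ unchanged, a root face acts on $m$ by the label of the root vertex, and a summand inclusion acts by nullary operations. These are the rules by which $N_\cP$ is defined on generating morphisms in \cite[Sec.~3.5]{Bar}.

Limits and colimits in $\fSpaces_{/N\cP}$ are computed in the fibres over the simplices $a\in N\cP(F)_n$, and the fibre of $N_\cP M$ over $a$ is the set $M(\rho(a))_n$. Hence $N_\cP$ preserves limits, colimits and tensors with simplicial sets. Both categories being locally presentable, we obtain simplicial functors $N_\cP$ and $\Gamma_\cP$ and adjunctions
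\[ \tau_\cP\dashv N_\cP\dashv\Gamma_\cP,\qquad \Gamma_\cP X(c)=\Hom_{N\cP}(N_\cP\cY_c,X). \]

\subsection{The contravariant model structures}

For a forest space $V$, the category $\fSpaces_{/V}$ has two standard model structures with levelwise weak equivalences. The projective one has levelwise fibrations, and the injective one has the monomorphisms as cofibrations. Their left Bousfield localizations at the \emph{root inclusions} $\rho(F)\to F$, taken over all maps $F\to V$, are the \emph{contravariant model structures}
\[ \left(\fSpaces_{/V}\right)_{\mathsf P,\ctv}\qquad\text{and}\qquad\left(\fSpaces_{/V}\right)_{\mathsf I,\ctv}. \]
We will use the following general facts.
\begin{enumerate}[label=(M\arabic*)]
\item The projective and injective structures are left proper, combinatorial and simplicial. Their localizations at a set of maps therefore exist, are simplicial, and have the same cofibrations as before. A weak equivalence between fibrant objects of a localization is a levelwise weak equivalence. See \cite[Sec.~A.2.8, Prop.~A.3.7.3]{Lur} and \cite[Thm.~3.2.13]{Hir}.
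\item A left Quillen functor that takes a set of maps between cofibrant objects to weak equivalences remains left Quillen when its source is localized at that set \cite[Prop.~3.3.18]{Hir}.
\item A Quillen adjunction is a Quillen equivalence if and only if one of its derived functors is an equivalence of homotopy categories. It suffices that the left adjoint reflect weak equivalences between cofibrant objects and that the derived counit be a weak equivalence at each fibrant object \cite[Prop.~1.3.13, Cor.~1.3.16]{Hov}.
\end{enumerate}
Local objects and local equivalences are defined through derived mapping spaces, and these agree for the projective and injective structures. So the two localizations have the same weak equivalences, which we call \emph{contravariant equivalences}.

\begin{lemma}\label{fibration}
If $q\colon X\to Z$ is a fibration in $(\fSpaces_{/V})_{\mathsf I,\ctv}$, then
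\[ \theta_F\colon X(F)\longrightarrow Z(F)\times_{Z(\rho(F))}X(\rho(F)) \]
is a trivial Kan fibration for every forest $F$.
\end{lemma}

\begin{proof}
It is a Kan fibration, because $q$ is an injective fibration of forest spaces and $\rho(F)\to F$ is a monomorphism. It is also a map over $V(F)$, and its base change along a vertex $F\to V$ of that space is
\[ \Hom_V(F,X)\longrightarrow\Hom_V(F,Z)\times_{\Hom_V(\rho(F),Z)}\Hom_V(\rho(F),X). \]
This is a trivial Kan fibration, since $\rho(F)\to F$ is a trivial cofibration in the simplicial model category $(\fSpaces_{/V})_{\mathsf I,\ctv}$. Hence all fibres of $\theta_F$ are contractible.
\end{proof}

\section{A Yoneda lemma for forest spaces}

Fix an object $c=(c_i)_{i\in I}$ of $\Env$. The generator $\id_c$ of the free module $\cY_c$ defines a map
\[ z_c=(c,\id_c)\colon I\cdot\eta\longrightarrow N_\cP\cY_c \]
over $N\cP$. Our goal in this section is the following result.

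\begin{proposition}\label{yoneda}
The map $z_c$ is a contravariant equivalence.
\end{proposition}

We begin with the cones and slices used in its proof.

\begin{definition}
Let $F$ be a forest and $f\colon R(F)\to I$ a function. The \emph{cone} $K_fF$ is the closed forest obtained from $\overline F$ by adding, for each $i\in I$, a new root $i$ and a new vertex with output $i$ and set of inputs $f^{-1}(i)$. We have $\rho(K_fF)=I\cdot\eta$, and an inclusion $\iota\colon F\to K_fF$ with $R(\iota)=f$.
\end{definition}

\begin{example}
Below, $I=\{1,2\}$ and $f$ sends both roots of $F$ to $1$. The two new vertices with outputs in $I$ are white.
\begin{center}
\begin{tikzpicture}[scale=0.65]
\node at (-1.4,1.2) {$F=$};
\draw (0,0.4)--(0,1.2) (-0.5,2)--(0,1.2)--(0.5,2) (1.4,0.4)--(1.4,1.2);
\fill (0,1.2) circle (2.5pt);
\node at (4.6,1.2) {$K_fF=$};
\draw (7.2,0)--(7.2,0.8) (6.5,1.6)--(7.2,0.8)--(7.9,1.6)
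      (6,2.4)--(6.5,1.6)--(7,2.4) (9.2,0)--(9.2,0.8);
\fill (6.5,1.6) circle (2.5pt) (7.9,1.6) circle (2.5pt)
      (6,2.4) circle (2.5pt) (7,2.4) circle (2.5pt);
\filldraw[fill=white] (7.2,0.8) circle (2.5pt) (9.2,0.8) circle (2.5pt);
\node[scale=0.8] at (7.5,0.2) {$1$};
\node[scale=0.8] at (9.5,0.2) {$2$};
\end{tikzpicture}
\end{center}
\end{example}

The edge set of $K_fF$ is $I\amalg E(F)$. An edge of $F$ in the component with root $r$ lies above $f(r)$ and is independent of the other elements of $I$. So for a morphism $\varphi\colon F'\to F$, the function $\id_I\amalg\varphi$ preserves order and independence, and by Lemma \ref{closed} it is a morphism
\[ K_\varphi\colon K_{f\circ R(\varphi)}F'\longrightarrow K_fF. \]
This is the reason for closing $F$. The morphisms $K_\varphi$ respect identities and composition, fix the roots, and satisfy $K_\varphi\iota=\iota\varphi$, as one sees on edges. We can therefore make the following definition.

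\begin{definition}
The \emph{slice} of a forest space $X$ at $x\colon I\cdot\eta\to X$ is the forest space
\[ X_{/x}(F)=\coprod_{f\colon R(F)\to I}X(K_fF)\times_{X(I\cdot\eta)}\{x\}, \]
on which $\varphi$ acts by $K_\varphi^*$. Restriction along $\iota$ gives a map $\pi_X\colon X_{/x}\to X$, natural in the pair $(X,x)$.
\end{definition}

\begin{lemma}\label{slices}
The slice construction has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $q\colon X\to Z$ is a fibration in $(\fSpaces_{/N\cP})_{\mathsf I,\ctv}$, then $q_{/x}\colon X_{/x}\to Z_{/qx}$ is a levelwise trivial Kan fibration for every $x\colon I\cdot\eta\to X$.
\item For $Z=N_\cP\cY_c$, the map $\pi_Z\colon Z_{/z_c}\to Z$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the summand of $q_{/x}(F)$ indexed by $f$ is the base change along $\{x\}\to X(I\cdot\eta)$ of the map $\theta_{K_fF}$ of Lemma \ref{fibration}.

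For (b), formula \eqref{nerve} shows that an $n$-simplex of $Z_{/z_c}(F)$ consists of a function $f$ and a pair $(b,\id_c)$, where $b\in N\cP(K_fF)_n$ has root colours $c$. Its image in $Z(F)$ is $(\iota^*b,b_\iota)$. The stumps added in $\overline F$ have unique labels, so to give $b$ is to give the labelling $a=\iota^*b$ of $F$ and a label for the new vertex at each $i\in I$. The function $f$ and these labels are exactly the data of a morphism $\rho(a)\to c$ in $\Env$, and this morphism is $b_\iota$. As $Z(F)_n$ is the set of all pairs $(a,\ \rho(a)\to c)$, the map is bijective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{yoneda}]
Put $Z=N_\cP\cY_c$, and let $A$ be the closure of $I\cdot\eta$. The vertex $(\bar c,\id_c)$ of $Z(A)$ is a map $A\to Z$ extending $z_c$. Since $I\cdot\eta\to A$ is a root inclusion, it suffices to show that $A\to Z$ is a contravariant equivalence. Factor it in $(\fSpaces_{/N\cP})_{\mathsf I,\ctv}$ as a trivial cofibration $j\colon A\to X$ followed by a fibration $q\colon X\to Z$. Let $x$ be the restriction of $j$ to $I\cdot\eta$, so that $qx=z_c$.

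Each component of $K_{\id}A$ is a closed linear tree with two edges. Identifying the two edges gives a morphism $\sigma\colon K_{\id}A\to A$ that fixes the roots and satisfies $\sigma\iota=\id_A$. Thus $j\sigma$ is a vertex of $X_{/x}(A)$, that is, a map $s\colon A\to X_{/x}$, and $\pi_Xs=j\sigma\iota=j$. We obtain a commutative diagram over $Z$, and hence over $N\cP$:
\[
\begin{tikzcd}
A \arrow[r,"s"] \arrow[dr,"j"'] & X_{/x} \arrow[r,"q_{/x}"] \arrow[d,"\pi_X"] & Z_{/z_c} \arrow[d,"\pi_Z"] \\
& X \arrow[r,"q"'] & Z.
\end{tikzcd}
\]
The composite $\pi_Xs=j$ is a contravariant equivalence by construction, and $q\pi_X=\pi_Zq_{/x}$ is one by Lemma \ref{slices}. In the homotopy category, $\pi_X$ therefore has both a right and a left inverse. So $\pi_X$ is a contravariant equivalence, and then so are $q$ and $qj$.
\end{proof}

\section{Right modules as right fibrations over $N\cP$}

We can now prove the comparison theorem, treating both adjoints of $N_\cP$ at once.

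\begin{theorem}\label{main}
For every closed simplicial operad $\cP$, the adjunctions
\begin{gather*}
\tau_\cP : \left(\fSpaces_{/N\cP}\right)_{\mathsf P,\ctv} \rightleftarrows \RMod : N_\cP,\\
N_\cP : \RMod \rightleftarrows \left(\fSpaces_{/N\cP}\right)_{\mathsf I,\ctv} : \Gamma_\cP
\end{gather*}
are Quillen equivalences.
\end{theorem}

We first check that they are Quillen adjunctions.

\begin{lemma}\label{quillen}
Both adjunctions are Quillen adjunctions. A map of modules $u$ is a weak equivalence if and only if $N_\cP u$ is a contravariant equivalence.
\end{lemma}

\begin{proof}
By \eqref{nerve}, the functor $N_\cP$ preserves monomorphisms, levelwise fibrations and levelwise weak equivalences. Projective cofibrations are monomorphisms, so the second adjunction is Quillen. The first is Quillen before localization. For any $a\colon F\to N\cP$, the maps $F\to N_\cP M$ and the maps $\rho(F)\to N_\cP M$ over $N\cP$ both correspond to the vertices of $M(\rho(a))$, compatibly with restriction. Hence $\tau_\cP$ takes root inclusions to isomorphisms. Representables are projectively cofibrant, so (M2) applies.

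Suppose that $N_\cP u$ is a contravariant equivalence. As $N_\cP$ preserves weak equivalences, we may replace $u$ by a map between fibrant modules. Then $N_\cP u$ is a map between fibrant objects of $(\fSpaces_{/N\cP})_{\mathsf P,\ctv}$, so it is a levelwise weak equivalence by (M1). Its value at $I\cdot\eta$ is the coproduct of the maps $u(c)$ over all $I$-indexed families $c$. Each $u(c)$ is therefore a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be fibrant in $(\fSpaces_{/N\cP})_{\mathsf I,\ctv}$. We claim that the counit $\varepsilon\colon N_\cP\Gamma_\cP X\to X$ is a levelwise weak equivalence. At a forest $I\cdot\eta$, its fibre over $c\in N\cP(I\cdot\eta)$ is evaluation at the generator,
\[ z_c^*\colon\Hom_{N\cP}(N_\cP\cY_c,X)\longrightarrow\Hom_{N\cP}(I\cdot\eta,X). \]
This is a weak equivalence by Proposition \ref{yoneda}, because $X$ is fibrant and all objects are injectively cofibrant. At an arbitrary forest $F$ we have a commutative square
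\[
\begin{tikzcd}
N_\cP\Gamma_\cP X(F) \arrow[r,"\varepsilon"] \arrow[d,"\cong"'] & X(F) \arrow[d,"\simeq"] \\
N\cP(F)\times_{N\cP(\rho(F))}N_\cP\Gamma_\cP X(\rho(F)) \arrow[r] & N\cP(F)\times_{N\cP(\rho(F))}X(\rho(F)).
\end{tikzcd}
\]
The left map is an isomorphism by \eqref{nerve}, and the right map is a weak equivalence by Lemma \ref{fibration} applied to $X\to N\cP$. The bottom map is the weak equivalence $\coprod_c N\cP(F)_c\times z_c^*$. This proves the claim.

Since $N_\cP$ preserves all weak equivalences, the derived counit at $X$ is a weak equivalence too. Since $N_\cP$ also reflects them, (M3) shows that $(N_\cP,\Gamma_\cP)$ is a Quillen equivalence. In particular, $N_\cP$ induces an equivalence of homotopy categories. The two contravariant structures have the same weak equivalences, so this induced functor is also the right derived functor of the first adjunction. By (M3), that adjunction is a Quillen equivalence as well.
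\end{proof}

A Quillen equivalence preserves derived mapping spaces, and $N_\cP$ does not need to be derived. We obtain the following.

\begin{corollary}\label{maps}
For all right $\cP$-modules $M$ and $L$, the map
\[ \Map_\cP(M,L)\longrightarrow\Map_{N\cP}(N_\cP M,N_\cP L) \]
is a weak homotopy equivalence, the target being computed in either contravariant model structure.
\end{corollary}

\section{An application to the operadic and forest towers}

We finish with the truncated form of the theorem. For a set $S$ of non-negative integers, let $\For^S\subseteq\For$ be the full subcategory of forests $F$ with $|R(F)|\in S$. Let $\Env^S\subseteq\Env$ be the full subcategory of families $(c_i)_{i\in I}$ with $|I|\in S$. Write $\fSpaces^S$ and $\RMod^S$ for the corresponding presheaf categories. We localize the slice $\fSpaces^S_{/N\cP}$ over the restriction of $N\cP$ at the root inclusions in $\For^S$. Formula \eqref{nerve} defines a functor $N_\cP\colon\RMod^S\to\fSpaces^S_{/N\cP}$.

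\begin{theorem}\label{restricted}
Lemma \ref{quillen}, Theorem \ref{main} and Corollary \ref{maps} hold for $\RMod^S$ and $\fSpaces^S_{/N\cP}$, for every $S$.
\end{theorem}

\begin{proof}
Given a forest $F$ and a family $(c_i)_{i\in I}$, the proofs above evaluate forest spaces only at $F$, $\overline F$ and $\rho(F)$, which have $|R(F)|$ components, and at $I\cdot\eta$, its closure and the cones, which have $|I|$ components. They evaluate modules only at root colours of these forests. They therefore apply word for word.
\end{proof}

Taking $S=\{1,2,\dots\}$ gives the theorem without arity zero. In what follows, arity zero may be either kept or omitted throughout. We write $\Map^{\leq k}$ for the derived mapping space between the restrictions of two objects to arities at most $k$. On the two sides of the comparison, these spaces form the \emph{operadic tower} and the \emph{forest tower}.

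\begin{corollary}\label{towers}
For all right $\cP$-modules $M$ and $L$, the functor $N_\cP$ induces a stagewise weak equivalence of towers
\[ \big\{\Map^{\leq k}_\cP(M,L)\big\}_{k\geq1}\longrightarrow\big\{\Map^{\leq k}_{N\cP}(N_\cP M,N_\cP L)\big\}_{k\geq1}. \]
The natural maps from $\Map_\cP(M,L)$ and $\Map_{N\cP}(N_\cP M,N_\cP L)$ to the respective homotopy limits are weak equivalences.
\end{corollary}

\begin{proof}
We may assume that $M$ and $L$ are fibrant. The restriction functors are right Quillen for the projective structures. By (M2) they remain so for the projective contravariant structures, since left Kan extension preserves representables and hence root inclusions. They commute strictly with $N_\cP$. This gives the map of towers, which is a stagewise weak equivalence by Theorem \ref{restricted}.

By Corollary \ref{maps}, it remains to see that the operadic tower converges. This is standard (compare \cite{BW,GW}). Let $M_k$ be the derived left Kan extension to $\Env$ of the restriction of $M$ to arities at most $k$. There are maps $M_1\to M_2\to\cdots\to M$, and by adjunction the operadic tower is $\{\Map_\cP(M_k,L)\}_{k\geq 1}$. We are extending from a full subcategory, so $M_k(c)\to M(c)$ is a weak equivalence whenever $c$ has arity at most $k$. Hence $\hocolim_kM_k\to M$ is a weak equivalence, and $\Map_\cP(M,L)\simeq\holim_k\Map_\cP(M_k,L)$.
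\end{proof}

\end{document}
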